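\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\spn}{span}

\title[Displacement energy of toric fibers]{Displacement energy of toric fibers\\ in dimension at least eight}
\author{Claude}
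\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the displacement energy of almost every Lagrangian fiber of a toric symplectic manifold of dimension at least eight whose minimal model program consists of smooth blow-downs and standard flips: it is the lattice distance to the boundary of the moment polytope. For an arbitrary toric manifold of these dimensions, the same formula holds in the part of the polytope swept out before the first step of any other kind. The proof constructs finite trees of symmetric probes, each of which is deflected by its children. It also shows that almost every such fiber is Hamiltonian isotopic to a dense set of fibers at the same distance from the boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The fibers of toric moment maps are a standard testing ground for Lagrangian rigidity. Quasi-states and Floer theory detect many non-displaceable fibers \cite{EP,FOOO}, and in toric orbifolds these can fill an open set \cite{WW}. Much less is known about how to displace the fibers which these methods do not detect.

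To fix notation, let $(X^{2n},\omega)$ be the toric manifold of a Delzant polyhedron
$$\Delta=\{x\in\R^n\,|\,\ell_i(x)=\langle x,v_i\rangle+\kappa_i\ge 0\ \text{for all } i\},$$
with finitely many facets, primitive normals $v_i$, and at least one vertex. Write $\mu:X\to\Delta$ for the moment map, $L_x=\mu^{-1}(x)$, and $e(L_x)$ for the infimum of the Hofer norms of compactly supported Hamiltonians displacing $L_x$. We call $d(x)=\min_i\ell_i(x)$ the \emph{depth} of $x$. Then
\begin{equation}\label{eq:lower}
e(L_x)\ge d(x).
\end{equation}
This is \cite[Proposition 3.2]{Bre1}. Its proof lifts $L_x$ to a product torus in a vector space, and applies equally when $\Delta$ is unbounded.

The problem is whether \eqref{eq:lower} is an equality for almost every $x$, and in particular whether open sets of non-displaceable fibers are excluded when $X$ is smooth. McDuff's probes \cite{McD} and the extended probes of Abreu, Borman and McDuff \cite{ABM} leave open sets of fibers undecided already for $n=2$. In that dimension Schmitz \cite[Theorem C]{Sch} proved equality when $d(x)<\frac12\sup d$, away from a one-dimensional set, using almost toric fibrations. In higher dimensions Brendel \cite{Bre1} proved equality on an open dense set for monotone $X$, assuming a lattice point property related to Ewald's conjecture which has been checked by computer for $n\le9$. Here we consider $n\ge4$, with no positivity assumption on $c_1(X)$.

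\subsection{The main results}
The polyhedra $\Delta_t=\{d\ge t\}$ describe the minimal model program of $X$ with scaling of $[\omega]$; see \cite{GW}. In Definition \ref{def:regular} we introduce a number $c_*\in(0,\infty]$. It is at least the time up to which this program consists of smooth blow-downs and of standard flips, the flips occurring one at a time.

\begin{theorem}\label{thm:main}
Let $n\ge4$. Then $e(L_x)=d(x)$ for all $x$ in an open subset of full measure of $\{0<d<c_*\}$.
\end{theorem}

\begin{theorem}\label{thm:dense}
Let $n\ge 4$. For almost every $x$ with $0<d(x)<c_*$, the points $y$ such that $L_y$ is Hamiltonian isotopic to $L_x$ are dense in the level set $\{d=d(x)\}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $n\ge4$. For every $X$, both conclusions hold almost everywhere in the region where $[\omega]-d(x)\,c_1(X)$ is a K\"ahler class. They hold almost everywhere in $\Delta$, so that $X$ has no open set of non-displaceable fibers, in each of the following cases:
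\begin{enumerate}
\item $K_X$ is nef, i.e.\ $X$ is a smooth minimal model over an affine toric variety;
\item $X$ is monotone, or is a toric projective bundle with sufficiently small fibers over any closed toric manifold;
\item $X$ is obtained from one of these by a sequence of sufficiently small toric blow-ups.
\end{enumerate}
\end{corollary}

\begin{example}
For the total space of $\mathcal O(-n-1)\to\mathbb{CP}^{n-1}$ we have $\ell_1+\dots+\ell_n=(n+1)\ell_0+\text{const}$. Consider the unbounded open set where $\ell_0<\ell_l<2\ell_0$ for $l=1,\dots,n$. A probe based on the facet $\{\ell_0=0\}$ has a direction $u$ with $\langle u,v_0\rangle=1$, hence $\langle u,v_l\rangle\ge2$ for some $l$, and so it misses this set. Thus no probe gives the bound $e(L_x)\le d(x)$ there. Corollary \ref{cor:main} gives it for almost every $x$.
\end{example}

\begin{remark}
We do not settle the problem for all toric manifolds. The argument needs $n\ge4$, and it says nothing beyond $c_*$. The difficulty there is that Lemma \ref{l:local} can fail when $\Delta_t$ is singular.
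\end{remark}

\subsection{Related works and the method}
A symmetric probe is a rational segment which meets two facets integrally transversely. Abreu, Borman and McDuff showed that it can deflect another probe by a reflection \cite[Theorem 2.2.6]{ABM}, and suggested repeated deflections in higher dimensions. Brendel \cite{Bre2} observed that symmetric probes near a vertex realize the Euclidean algorithm behind Chekanov's classification of product tori \cite{Che}. The polygons $\Delta_t$ are central to \cite{Sch}. We use all three ideas.

Our starting point is to treat symmetric probes of $\Delta_t$ as if they were symmetric probes of $\Delta$. To justify this, both ends of such a segment must be led down to $\partial\Delta$. This takes further deflections, by segments which must be led down in turn. The work lies in showing that the recursion stops and that the resulting tree is embedded.

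\subsection*{Plan of the paper}
Section \ref{s:polytopes} collects the properties of $\Delta_t$ that we need. Section \ref{s:trees} turns an embedded tree of probes into a symplectic embedding. Section \ref{s:steering} contains the lattice construction which redirects a probe. In Section \ref{s:proof} we assemble the tree and prove the theorems.

\section{Inner parallel polyhedra}\label{s:polytopes}

\subsection{Regular depths}
For a vector $u$ we write $u_l=\langle u,v_l\rangle$. A set $I$ of indices is \emph{basic} if the $v_l$, $l\in I$, are part of a basis of $\Z^n$.

\begin{definition}\label{def:regular}
Let $c\ge0$ be such that $\Delta_t$ is an $n$-dimensional Delzant polyhedron for all $t>c$ close to $c$. Let $\cJ$ index the facets of these polyhedra, and put $I(z)=\{l\in\cJ\,|\,\ell_l(z)=d(z)\}$. We call $c$ \emph{regular} if one of the following holds:
\begin{enumerate}
\item[(i)] $I(z)$ is basic for every $z$ of depth $c$;
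\item[(ii)] $\Delta$ is bounded, and there are disjoint $A,B\subset\cJ$ with $|A|>|B|\ge2$ and $\sum_Av_l=\sum_Bv_l$, such that for every $z$ of depth $c$, either $I(z)$ is basic, or it contains $A\cup B$ and becomes basic when an element of $B$ is deleted.
\end{enumerate}
We let $c_*$ be the supremum of the $c$ such that all numbers in $[0,c)$ are regular.
\end{definition}

Case (i) covers the times at which nothing happens and the smooth blow-downs. Case (ii) is a standard flip.

The normal fan of $\Delta_t$ changes at finitely many times. These divide $(0,c_*)$ into open intervals, which we call \emph{stages}. Fix a stage $(c,c')$, with its set $\cJ$. For $l\notin\cJ$ we have $\ell_l>t$ on $\Delta_t$ throughout the stage. Indeed, $\min_{\Delta_t}\ell_l-t$ is affine in $t$ and non-negative. If it vanished identically, $v_l$ would be a non-negative integer combination of the normals at a vertex with coefficients of sum $1$, which is impossible.

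We define \emph{chambers} and \emph{walls} by
$$C_i=\{0<\ell_i<\ell_l\ \ \forall l\ne i\},\qquad W_{ij}=\{0<\ell_i=\ell_j<\ell_l\ \ \forall l\neq i,j\}.$$
A \emph{vertex} is an $n$-element set $V\subset\cJ$ whose facets meet at a point $V(t)$ of $\Delta_t$ during the stage. It is \emph{stable} if $I(V(c))=V$. We write $(\be_l)_{l\in V}$ for the basis dual to $(v_l)_{l\in V}$.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item If $W_{ij}$ has a point of depth in $(c,c')$, then $i$ and $j$ belong to a common stable vertex.
\item There is a finite set $\cQ\subset\Z^n$ such that, for all $z$ of depth in $[c,c')$ and all distinct $i,j\in I(z)$, the set
\begin{equation}\label{eq:Q}
\{q\in\cQ\,|\,q_i=1,\ q_j=-1,\ |q_l|\le1\ \ \forall l\in I(z)\}
\end{equation}
affinely spans the $(n-2)$-dimensional space $\{q_i=1,\ q_j=-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) every vertex is stable and every $I(z)$ is basic, so both claims are clear. Consider case (ii), and let $Z$ be the face of $\Delta_c$ on which $\ell_l=c$ for all $l\in A\cup B$. We may assume $Z\neq\emptyset$.

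Near $z\in Z$, the polytope $\Delta_c$ is given by the inequalities $\ell_l-c\ge0$, $l\in I(z)$, with the single relation $\sum_A(\ell_l-c)=\sum_B(\ell_l-c)$. Since $|A|\ge3$, the non-empty face $\{\ell_i=\ell_j=c\}$ can lie in $Z$ only if $B=\{i,j\}$. That is excluded, because for $t>c$ we have on $\Delta_t$
$$\textstyle\sum_B(\ell_l-t)=\sum_A(\ell_l-t)+(|A|-|B|)(t-c)>0.$$
So this face has a vertex outside $Z$, which proves (1).

For (2) we only need to consider $z\in Z$. The integers $q_l$, $l\in I(z)$, can then be prescribed subject only to $\sum_Aq_l=\sum_Bq_l$. Once $q_i$ and $q_j$ are fixed, this says, after changing signs, that $r\ge3$ variables have a prescribed sum of absolute value at most $2$. There is a non-constant solution in $\{0,\pm1\}^r$, and its permutations affinely span the space of all solutions.
\end{proof}

We fix one finite set $\cQ=-\cQ$ which works for all stages. We take it to contain $\be_i-\be_j$ and $\be_i-\be_j\pm\be_l$ for all distinct $i,j,l$ in any stable vertex.

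Given $t\in(c,c')$, there is $\rho=\rho(t)>0$ with the following two properties, for depths ranging from $c$ to slightly more than $t$:
\begin{itemize}
\item for each $z$, the set $\{l\in\cJ\,|\,\ell_l(z)-d(z)<2\rho\}$ is contained in $I(z')$ for some $z'$ of depth in $[c,c')$;
\item at each stable vertex $V$ we have $\ell_l-d>2\rho$ for $l\in\cJ\setminus V$.
\end{itemize}
The first holds because a non-negative affine function on a polyhedron attains its minimum. We take $\rho(t)$ non-increasing on each stage.

\subsection{Chords}
\begin{definition}
Let $q\in\Z^n$ satisfy $q_i=1$, $q_j=-1$, and let
$$R(x)=x+(\ell_j(x)-\ell_i(x))\,q.$$
If $z\in C_i$ and $z'=R(z)\in C_j$, we call $[z,z']$ a \emph{chord}, with direction $q$ and reflection $R$. It is \emph{$\rho$-admissible} if $q\in\cQ$, and $|q_l|\le1$ for every $l\in\cJ$ such that $\ell_l-d<\rho$ at $z$ or at $z'$.
\end{definition}

The involution $R$ exchanges $\ell_i$ and $\ell_j$. Hence $d(z')=d(z)$, and by concavity of $d$ the line of the chord contains no other point of that depth. Prolong the chord beyond both ends until it leaves $C_i$ and $C_j$. We call the result the \emph{prolonged chord}. Along the two added pieces, $\ell_l-d$ changes at the rates $1\mp q_l$. So if a chord of depth $t$ is $\rho$-admissible, the prolonged chord ends at depths at most
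\begin{equation}\label{eq:drop}
\max(c,\ t-\rho/C),
\end{equation}
where $C$ depends only on $\Delta$ and $\cQ$.

Let $\cK$ be the $\Q$-span of the $\kappa_i$. It contains the finite endpoints of all stages. A point is \emph{generic} if its coordinates are linearly independent over $\Q$ modulo $\cK$. A line of rational direction is \emph{generic} if it contains a generic point. Equivalently, it lies in no hyperplane with rational normal and constant term in $\cK$. A \emph{frame} is an element of $GL(n,\Z)\ltimes\cK^n$. Frames preserve genericity, and two frames which agree at a generic point are equal.

Suppose a generic line descends in $C_i$ from a depth less than $c_*$. It leaves $C_i$ either through the interior of the facet $\{\ell_i=0\}$, or through a wall $W_{ij}$ at a depth which lies in a stage. In the latter case the only relations modulo $\cK$ among the coordinates of the exit point are the multiples of $\ell_i=\ell_j$.

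\section{Trees of probes}\label{s:trees}

\begin{definition}
A \emph{broken probe} $P$ consists of a line $\gamma(\lambda)=p+\lambda u$ with $u\in\Z^n$, numbers $\lambda_0<\dots<\lambda_{M+1}$, and frames $g_0,\dots,g_M$, such that:
\begin{enumerate}
\item the \emph{segments} $\sigma_k=g_k\gamma([\lambda_k,\lambda_{k+1}])$ lie in the interior of $\Delta$, except possibly for the two ends of $P$;
\item at each \emph{break} $\lambda_k$, $1\le k\le M$, the points $g_{k-1}\gamma(\lambda_k)$ and $g_k\gamma(\lambda_k)$ are the ends of a chord with reflection $g_kg_{k-1}^{-1}$.
\end{enumerate}
It is \emph{complete} if its ends lie in the interiors of facets $\{\ell_a=0\}$ and $\{\ell_b=0\}$, and the linear parts of $\ell_-=\ell_a\circ g_0$ and $\ell_+=\ell_b\circ g_M$ take the values $1$ and $-1$ on $u$ and are part of a lattice basis.
\end{definition}

\begin{definition}\label{def:tree}
A \emph{tree of probes} is a finite rooted tree of complete broken probes, in which each $P$ has one child $Q$ for each break. We require that one segment of $Q$ has the identity as its frame and contains the chord of the break in its interior, and that $\ell_-,\ell_+$ for $Q$ are the functions $\ell_i,\ell_j$ of that chord. The tree is \emph{embedded} if all of its segments are pairwise disjoint, except that each child meets its parent at the two ends of its chord.
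\end{definition}

For a complete broken probe $P$, let $Y_P\cong\C^2\times T^*T^{n-2}$ be the toric manifold over $\{\ell_-\ge0,\ \ell_+\ge0\}$. We take the last $n-2$ action coordinates to be constant along $\gamma$. The subtorus annihilated by $u$ has a proper moment map $\xi$, which we normalize to vanish over $\gamma$. Put $S_P=\xi^{-1}(0)$. The reduced space is a sphere of area $\lambda_{M+1}-\lambda_0$, and the fiber over $\gamma(\lambda)$ projects to a circle enclosing area $\lambda-\lambda_0$.

A frame $g$ lifts to a symplectic map $\hat g$, linear in the angle coordinates. The reflection along $u$ which exchanges $\ell_-$ and $\ell_+$ lifts to the swap of the two coordinates of $\C^2$. The swap is generated by a Hermitian form $H$ on $\C^2$, which commutes with $\xi$. Replacing $H$ by $\chi(\xi)H$ for a cut-off function $\chi$, we obtain a \emph{cut-off swap}. It is Hamiltonian, preserves $\xi$, equals the swap near $S_P$, and is supported as close to $S_P$ as we wish.

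The next statement iterates the construction of \cite[Theorem 2.2.6]{ABM}.

\begin{proposition}\label{prop:embed}
Let $P$ be the root of an embedded tree, $\cN$ a neighborhood of the segments of its descendants, and $\delta>0$. There is a symplectic embedding $\Psi_P$ of a neighborhood of $S_P$ into $X$ such that each fiber over $\gamma$ is of one of two kinds:
\begin{enumerate}
\item $\Psi_P$ agrees near it with the lift of the frame of its segment;
\item its parameter is within $\delta$ of a break, and it is mapped into $\mu^{-1}(\cN)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the height of the tree. The lifts $\hat g_0$ and $\hat g_M$ extend over the ends of $P$, since near these both manifolds are the same symplectic cut. This deals with the case of no breaks.

Let $Q_k$ be the child at $\lambda_k$, with chord $[z,z']$. Apply the proposition to $Q_k$, with a small neighborhood of its descendants which misses the segments of $P$. Then $\Psi_{Q_k}(S_{Q_k})$ meets the preimage of the segments of $P$ only in $L_z$ and $L_{z'}$, and we can arrange that $\Psi_{Q_k}$ is the identity near these two fibers. Let $U_k$ be the image of a thin tube $\{|\xi|<\eps\}$. With small enough choices, the $U_k$ are pairwise disjoint and lie in $\mu^{-1}(\cN)$. Moreover $U_k$ meets the preimage of the segments of $P$ only close to $L_z\cup L_{z'}$, where $\Psi_{Q_k}$ is the identity.

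Transplant a cut-off swap to a Hamiltonian diffeomorphism $\phi_k$ supported in $U_k$, and put $\phi_{M+1}=\mathrm{id}$. Define $\Psi_P=\phi_k\circ\hat g_{k-1}$ near the part of $S_P$ over $[\lambda_{k-1},\lambda_k]$. Near the fiber over $\gamma(\lambda_k)$ both of the relevant formulas give $\hat g_k$. So $\Psi_P$ is a symplectic immersion near $S_P$, and each fiber is of one of the two kinds.

It remains to check injectivity on the compact set $S_P$. Two of its points with the same image must lie over $[\lambda_{k-1},\lambda_k]$ and $[\lambda_k,\lambda_{k+1}]$ for some $k$, with image in $U_k$. The moment map $\xi$ of $Q_k$ is invariant under $\phi_k$ and under the reflection of the chord. Hence, on either side of the break, its value on the image of the fiber over $\gamma(\lambda)$ is $(\lambda-\lambda_k)\bar w$. Here $\bar w$ is the direction of $\sigma_{k-1}$ modulo that of the chord, and $\bar w\ne0$ by embeddedness. So the two points lie in the same fiber, and they coincide.
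\end{proof}

\begin{corollary}\label{cor:energy}
Let $x=g_k\gamma(\lambda)$ be an interior point of a segment of the root of an embedded tree, and let $\lambda'=\lambda_0+\lambda_{M+1}-\lambda$. For all $x'$ near $x$:
\begin{enumerate}
\item if $\lambda<\lambda'$, then $e(L_{x'})\le\ell_-(g_k^{-1}x')$;
\item if $\lambda_l<\lambda'<\lambda_{l+1}$, then $L_{x'}$ is Hamiltonian isotopic to the fiber over $g_lRg_k^{-1}(x')$, where $R$ is the reflection along $u$ exchanging $\ell_\pm$.
\end{enumerate}
\end{corollary}

\begin{proof}
A circle on a sphere which encloses an area $a$ less than half the total can be displaced with energy arbitrarily close to $a$. Lift the Hamiltonian to $Y_P$, cut it off by a function of $\xi$, and transplant it by $\Psi_P$. This proves (1). For (2), transplant a cut-off swap.
\end{proof}

\section{Steering a probe away from a wall}\label{s:steering}

From now on $n\ge4$. Consider a generic line with direction $u\in\Z^n$, which runs in a chamber towards a point $y$ of a wall. Assume that $t=d(y)$ lies in a stage, and put $\rho=\rho(t)$. By Lemma \ref{l:local} we can label the facets so that the chamber is $C_0$, the wall is $W_{01}$, and $V=\{0,1,\dots,n-1\}$ is a stable vertex. We assume
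\begin{equation}\label{eq:rates}
u_0=\pm1,\qquad u_0+u_1\neq0.
\end{equation}
The second condition is automatic when $u_0=-1$, since $u_1<u_0$.

For $1\le l\le n-1$ we use the coordinates $a_l=\ell_l-\ell_0$ for points and $p_l=w_l-w_0$ for vectors $w$. Put
$$m=-p_1(u)>0,\qquad \nu=\gcd(p_1(u),\dots,p_{n-1}(u)),\qquad y_l=a_l(y).$$
The numbers $y_2,\dots,y_{n-1}$ are positive and linearly independent over $\Q$.

A \emph{chain} is a sequence of distinct points $z_0=y-\eps u,z_1,\dots,z_M$ in which consecutive points are the ends of a chord. The successive reflections attach a frame to each $z_k$, and carry $u$ to a \emph{velocity} at $z_k$. The \emph{plane} of a chord is the span of its direction and the velocity at either end. Given a finite set $\cD\supset\cQ$ of integer vectors, a chord is \emph{harmless} if its plane is two-dimensional and every vector of $\cD$ in this plane is parallel to the chord.

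\begin{proposition}\label{prop:steer}
Fix $\cD$, vectors $f,f'$ not parallel to $u$, and $p^*\in\nu\Z$. Let $z^*$ be a point of depth $t$ close to $V(t)$, with $a_2=a_3=0$ and all other $a_l>0$. There are arbitrarily small $\eps>0$, outside any given countable set, and chains of $\rho$-admissible chords from $y-\eps u$, with the following properties.
\begin{enumerate}
\item The chain begins with an \emph{initial run} of chords between $C_0$ and $C_1$, whose points tend to $y$ as $\eps\to0$. Pulled back by its frame, the plane of such a chord does not contain $f$. The plane of the first chord does not contain $f'$.
\item The chain ends with a \emph{final run} of chords between $C_0$ and $C_2$ or $C_3$, with directions in $\spn(\be_0,\be_2,\be_3)$, whose points tend to $z^*$.
\item All other chords are harmless.
\item The point $z_M$ lies in $C_0$. Its velocity $u^*$ has $u^*_0=u_0$, $p_1=p^*$, $(p_2,p_3)=(\nu,0)$ or $(0,\nu)$, and $p_l=0$ for $l\ge4$.
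\end{enumerate}
\end{proposition}

\begin{proof}
Each of our chords will have an end in $C_0$, where the velocity $w$ has $w_0=u_0$. If the chord is not harmless, then $w\in\spn(q,q')$ for some $q\in\cQ$, $q'\in\cD$, so $(p_2,p_3)$ lies on one of finitely many rational lines. Hence:
\begin{equation}\label{eq:harmless}
\parbox{0.85\textwidth}{a chord is harmless if $(p_2,p_3)$ is within bounded distance of a fixed ray of irrational slope, and is large enough.}
\end{equation}

Near $V(t)$ we have the \emph{elementary moves}
$$(a_l,p_l)\mapsto(a_l\pm a_j,\ p_l\pm p_j),\qquad l\neq j.$$
Such a move consists of the chord of direction $\be_0-\be_j\pm\be_l$, followed by the chord of direction $\be_j-\be_0$ back to $C_0$. It is available whenever $a_l\pm a_j>0$, and both chords are $\rho$-admissible because $V$ is stable.

\medskip\noindent\emph{Step 0: the choice of $\eps$.}
By the Chinese remainder theorem there are integers $b_l\ge0$, $l\ge4$, such that $\tilde p=p_2(u)+\sum b_lp_l(u)$ satisfies $\gcd(m,\tilde p,p_3(u))=\nu$. Put $\tilde y=y_2+\sum b_ly_l$. We claim that there are arbitrarily large positive integers $N_2,N_3$ with
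$$(N_2,N_3)\equiv(\tilde p,p_3(u))\bmod m,\qquad\gcd(N_2,N_3)=\nu,$$
and with $J=\tilde yN_3-y_3N_2$ arbitrarily small. Dividing by $\nu$, we may assume $\nu=1$. Two consecutive convergents of the irrational number $\tilde y/y_3$ give a basis of $\Z^2$ with large positive entries on which the linear form $J$ is small. In any basis, our residue class has a representative with coprime positive coordinates bounded in terms of $m$. This proves the claim. Note that $J\ne0$.

Take $\eps$ slightly less than $\min(\tilde y/N_2,y_3/N_3)$, so that
\begin{equation}\label{eq:eps}
0<\tilde y-\eps N_2<\eps,\qquad0<y_3-\eps N_3<\eps.
\end{equation}
This is an open condition. So we can avoid a countable set, and in particular make $z_0$ generic. The bounds below are independent of $\eps$.

\medskip\noindent\emph{Step 1: along the wall.}
A chord of direction $q$ from $C_0$ to $C_1$, followed by one of direction $-q'$ back to $C_0$, acts by the shear
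$$h_\tau(x)=x+a_1(x)\,\tau,\qquad\tau=q-q'\in\Lambda=\{\tau\in\Z^n\,|\,\tau_0=\tau_1=0\}.$$
Shears add, and $h_\tau$ takes $(z_0,u)$ to $(z_0+m\eps\tau,\ u-m\tau)$. At each point we choose $q,q'$ from a set \eqref{eq:Q} for which $I(z)$ contains all $l\in\cJ$ with $\ell_l-d<2\rho$ at that point. The chords have length $O(\eps)$, so they are $\rho$-admissible.

The available increments of $\tau$ form one of finitely many symmetric sets spanning $\Lambda\otimes\R$. Each of these sets has an element which shortens any given sufficiently long vector. So $\tau$ can be made to follow any path within bounded distance.

The chord of direction $q$ with an end at $h_\tau(z_0)$ has pulled back plane $\spn(u,q+2\tau)$. By \eqref{eq:rates}, $\spn(u,f)$ contains at most one vector $\bar f$ with $(\bar f_0,\bar f_1)=(1,-1)$. Define $\bar f'$ likewise. Among three affinely independent directions available near $y$, choose $q\ne\bar f,\bar f'$. Alternating between $q$ and another of them, $q'$, makes the pulled back direction run through $q+r(q-q')$, $r=0,1,2,\dots$. For one of the two choices of $q'$ this progression misses $\bar f$.

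Follow the progression until $|\tau|$ reaches a large fixed value. Since $\Lambda$ has rank at least $2$, we can then go around the origin at that distance, to the ray spanned by $V(t)-y$, and follow the ray outwards. We meet neither $\bar f$ nor $\tau=0$ again. The point stays within $O(\eps)$ of the segment from $y$ to $V(t)$. On that segment, each $\ell_l-\ell_0$ with $l\ne0,1$ is at least a constant times the distance to $V(t)$. So our chords do have their ends in $C_0$ and $C_1$ until all $a_l$ are $O(\eps)$. We stop there.

Along the way $(p_2,p_3)$ stays within bounded distance of the ray through $(y_2,y_3)$. By \eqref{eq:harmless}, all chords are harmless after an initial portion on which $\tau$ is bounded. That portion is the initial run.

\medskip\noindent\emph{Step 2: reaching $(N_2,N_3)$.}
At this point $a_l=y_l-\eps p_l$ and $p_l\equiv p_l(u)\bmod m$ for $l\ge2$, while $(a_1,p_1)=(m\eps,-m)$. Add $a_l$ to $a_2$ exactly $b_l$ times for each $l\ge4$. By \eqref{eq:eps}, a bounded number of additions or subtractions of $a_1$ then gives
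$$(p_2,p_3)=(N_2,N_3),\qquad(a_2,a_3)=(\tilde y-\eps N_2,\ y_3-\eps N_3).$$
Throughout, $(p_2,p_3)$ is within bounded distance of $\eps^{-1}(y_2+\sum b_l'y_l,\ y_3)$ for some integers $0\le b_l'\le b_l$. So these chords are harmless.

\medskip\noindent\emph{Step 3: the other coordinates.}
For each $l\ne2,3$ we add $r_2(a_2,p_2)+r_3(a_3,p_3)$ to $(a_l,p_l)$. As $\gcd(N_2,N_3)=\nu$, we can choose the integers $r_2,r_3$ so that $p_l$ takes the value required in (4). Changing $(r_2,r_3)$ by $(N_3,-N_2)/\nu$ keeps $p_l$ fixed and shifts $a_l$ by $J/\nu$. So we can also bring $a_l$ within $|J|$ of $a_l(z^*)$.

We carry out the $|r_2|+|r_3|$ elementary moves by subtracting whenever a remaining subtraction is available, and adding otherwise. Then $0<a_l<a_l(z^*)+o(1)$ throughout. The chords are harmless, since $(p_2,p_3)$ does not change.

\medskip\noindent\emph{Step 4: the final run.}
We have $a_2p_3-a_3p_2=J$. If $J>0$, there is $S\in SL(2,\Z)$ which takes $(p_2,p_3)$ to $(0,\nu)$ and $(a_2,a_3)$ to $(J/\nu,a_3')$ with $0<a_3'<J/\nu$. If $J<0$ we use $(\nu,0)$ in the same way.

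Run the subtractive Euclidean algorithm on $(a_2,a_3)$, whose ratio is irrational. It writes this vector as a matrix $T\in SL(2,\Z)$ applied to a smaller positive vector, and the columns of $T$ converge in direction to $(a_2,a_3)$. So $ST$ eventually has positive entries, and is then a product of the two elementary addition matrices. Thus $S$ is realized by elementary moves during which $a_2$ and $a_3$ stay $o(1)$. These form the final run.

Finally, if a point occurs twice, then so does its frame, by genericity. We delete the loop in between. This preserves (1)--(4).
\end{proof}

\section{Construction of the tree}\label{s:proof}

\subsection{Partial trees}
Fix a generic point $x\in C_i$ with $d(x)<c_*$. Choose a wall $W_{ij}$ with points of depth $d(x)$, and a stable vertex containing $i,j$. Label the facets as in Section \ref{s:steering}. Let $u$ have $u_0=1$ and $(p_1,\dots,p_{n-1})$ primitive, very long, and pointing approximately from $x$ towards a point of the wall of the same depth. The line $x+\R u$ ascends to that wall at a depth close to $d(x)$. There it satisfies \eqref{eq:rates}, with $\nu=1$. The closure of its intersection with $C_0$ is the first segment of our root.

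We now grow a \emph{partial tree}. This is like an embedded tree, except that a broken probe may have \emph{open ends}, which lie on walls. All open ends are reached by descending, except for the one just described. A new child starts out as a prolonged chord, and we do not extend it until its parent is complete.

Each child $Q$ has a parameter $\lambda_Q$, namely the value of its break in the parent. We parametrize the root from $x$, and each child from an end of its chord. We choose the $\lambda_Q$ linearly independent over $\Q$ modulo the span of $\cK$ and the coordinates of $x$. Then all our lines are generic.

With the integer data fixed, the lines containing the segments of $Q$ depend affinely, with rational coefficients, on $x$, $\lambda_Q$, and the parameters of the ancestors of $Q$. An incidence between such lines, or the planes below, is a system of rational affine equations. So if it holds, it holds for all values of the parameters.

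As $\lambda_Q$ varies, the line of the chord of $Q$ sweeps out an affine plane $\Pi_Q$, parallel to the plane of the chord. The preceding paragraph gives:

\begin{lemma}\label{l:incidence}
Suppose that the line of the chord of $Q$ meets a line of the construction which does not depend on $\lambda_Q$. Then the second line lies in $\Pi_Q$ and is not parallel to the first. In particular, its direction is not in $\cD$ if the chord is harmless. \qed
\end{lemma}

Children which come from initial or final runs are called \emph{special}. To control them we define the \emph{star} of an open end $y\in W_{ij}$:
$$\St(y)=\{y+\lambda q\ |\ q\in\cQ,\ q_i=1,\ q_j=-1,\ |\lambda|\le d(y)\}.$$
This is a finite union of segments of generic lines, on which $d\le d(y)$. The prolonged chords of an initial run at $y$ converge into $\St(y)$ as $\eps\to0$.

Let $\sigma$ be the segment of $P$ which ends at $y$. If the other end of $\sigma$ is a break, then its chord belongs to an initial or final run, which we call the \emph{preceding run}. We maintain the following condition at every open end $y$.
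\begin{equation}\label{eq:inv}
\parbox{0.85\textwidth}{$\St(y)$ misses the segments of $P$ other than $\sigma$, the special children of $P$ outside the preceding run, and the star of any other open end of $P$ which is not on $\sigma$.}
\end{equation}
It is vacuous for a probe with a single segment.

\begin{proposition}\label{prop:extend}
Let $y$ be an open end of $P$, whose depth lies in the stage $(c,c')$. We can extend $P$ at $y$ by finitely many breaks, adding one prolonged chord for each, so that the partial tree stays embedded and \eqref{eq:inv} still holds. The new chords are $\rho$-admissible for $\rho=\rho(d(y))$, and their depths are arbitrarily close to $d(y)$. The new end of $P$ descends to a wall or to the interior of a facet, at a depth at most
\begin{equation}\label{eq:drop2}
\max\bigl(c,\ d(y)-\rho/(C\nu)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We first choose the data for Proposition \ref{prop:steer}. Take $p^*=0$ if $\sigma$ descends, and $p^*=-2$ for the ascending end of the root. In both cases $u^*_1=-1$. Let $\Gamma$ be the union of all existing segments and the stars of the open ends of $P$. Let $\cD$ contain $\cQ$, the directions of $\Gamma$, and both possible values of $u^*$.

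Let $f$ be the derivative of the position of $\sigma$ with respect to $\lambda_P$. Let $f'$ be the direction of the chord at the other end of $\sigma$. Neither is parallel to $u$, by embeddedness. If $P$ is the root, or if there is no such chord, the corresponding vector is chosen arbitrarily.

Now let $z^*$ range over the flat $F=\{a_2=a_3=0\}$, and consider the following finitely many families of lines, for both values of $u^*$:
\begin{itemize}
\item $z^*+\R u^*$, and $z^*+\R q$ for the directions $q$ which can occur in a final run;
\item $y^*+\R q$, where $y^*$ is a transverse intersection of $z^*+\R u^*$ with a hyperplane $\{\ell_k=\ell_l\}$, and $q\in\cQ$ has $q_k=1$, $q_l=-1$.
\end{itemize}
In each family, distinct points of $F$ give disjoint parallel lines. These sweep out a rational hyperplane with constant term in $\cK$, which each segment of $\Gamma$ meets at most once. So all these lines miss $\Gamma$, except for finitely many $z^*$. The allowed points $z^*$ form an open subset of a flat of dimension $n-3\ge1$. We choose one which is not among the exceptions.

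Apply Proposition \ref{prop:steer} with $\eps$ small and independent of the existing parameters. Cut $\sigma$ off at $z_0$, and insert one break for each chord of the chain. We give the breaks distinct, independent parameters, in order, extremely close to the parameter of $z_0$. This produces \emph{short segments} near $z_1,\dots,z_{M-1}$, and a last segment $\sigma'$ of direction $u^*$.

If $p^*=0$, we continue $\sigma'$ until it leaves $C_0$. If $p^*=-2$, it first ascends to $W_{01}$; we let it cross, and descend until it leaves $C_1$. In either case $\ell_l-d$ is non-decreasing along the descent for all $l\in V$. Since $V$ is stable, \eqref{eq:drop2} follows when $z^*$ is close to $V(d(y))$. Moreover, if $\sigma'$ ends on a wall, then exactly one index of that wall lies in $V$.

We check embeddedness in four steps.

\medskip\noindent\emph{Short segments.}
It suffices to consider the points $z_k$, $0<k<M$. Each lies on the lines of its two adjacent chords and on no other line of the chain, because such a line has only two points of that depth. Suppose that $z_k$ lies on an old segment, on the star of another open end of $P$, or on $\sigma'$. By independence of $\eps$, the velocity at $z_k$ is then parallel to that line, whose direction is in $\cD$. So the adjacent chords are not harmless, and $z_k$ is close to $y$ or $z^*$. Among the sets just listed, only $\sigma$ passes near $y$, by \eqref{eq:inv} and \eqref{eq:rates}, and only $\sigma'$ passes near $z^*$. Comparing depths gives $z_k=z_0$ or $z_k=z_M$, a contradiction.

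\medskip\noindent\emph{Harmless chords.}
By Lemma \ref{l:incidence}, their lines miss $\Gamma$, $\sigma'$, and the lines of all other new chords.

\medskip\noindent\emph{The final run and $\sigma'$.}
By the choice of $z^*$, these miss a neighborhood of $\Gamma$, and hence also the prolonged initial run. The function $\ell_1$ is invariant under the reflections of the final run, is constant on its chords, and is non-constant along $u^*$. So these chords lie in distinct level sets of $\ell_1$, and only the level of the last chord meets $\sigma'$, at its endpoint.

The same argument with $\ell_0+\ell_1$, using \eqref{eq:rates}, shows that the prolonged chords of the initial run are pairwise disjoint, and meet $\sigma$ only at its endpoint.

\medskip\noindent\emph{The initial run and old segments.}
Let $Q$ belong to the initial run. Its prolonged chord misses the old non-special children of $P$, by Lemma \ref{l:incidence} applied to those children. It misses the segments listed in \eqref{eq:inv}, since it is close to $\St(y)$.

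Suppose that it meets a segment which belongs neither to $P$ nor to a child of $P$. The line of that segment depends on neither $\lambda_Q$ nor $\lambda_P$. So it lies in $\Pi_Q$ for all values of $\lambda_P$. The pulled back plane of $Q$ then contains $f$, contrary to Proposition \ref{prop:steer}(1).

It remains to exclude that $Q$ meets a child $Q'$ in the preceding run. Let $q,q'$ be the directions of their chords, and $E=\{w\,|\,w_0+w_1=0\}$. The chords of the preceding run are parallel to a linear hyperplane $E'$ with $u\notin E'$. Their reflections fix pointwise a flat which is not contained in $\{a_1=0\}$. For an initial run this flat is the hyperplane of its wall, which the line of $\sigma$ crosses at a point other than $y$. For a final run it is the flat $F$ of the earlier extension. That flat contains the earlier vertex, where $a_1\neq0$ because exactly one index of our wall belongs to that vertex.

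Take frames relative to that of $\sigma$. Let $h_\tau$ be the frame at the $C_0$-end of the chord of $Q$, and $b$ the frame at an end of the chord of $Q'$. If $Q$ and $Q'$ meet, Lemma \ref{l:incidence} gives $\Pi_Q=\Pi_{Q'}$. Let $D$ be the direction of this plane. Then $b(z)-h_\tau(z)\in D$ for $z$ on the line of $\sigma$, and hence for all $z\in\R^n$ by genericity. Choosing $z$ fixed by $b$ with $a_1(z)\ne0$, we find $\tau\in D$. Therefore $b(z)-z\in D$ for all $z$. Also $u\in D$, since $u-m\tau\in D$. It follows that
$$D\cap E=\R q,\qquad D\cap E'=\R q'.$$
The first equality forces $\tau=0$, so $Q$ comes from the first chord. The second gives $b(z)-z\in\R q'$ for all $z$. So, in the earlier chain, the line of the chord of $Q'$ contains the point at which that chain meets $\sigma$. This point is then an end of the chord, and $q'=\pm f'$. Thus the plane of the first chord contains $f'$, again contrary to Proposition \ref{prop:steer}(1).

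\medskip
We finish with \eqref{eq:inv}. The star of another open end of $P$ is part of $\Gamma$. We have seen that it misses the new segments of $P$ and the final run. It also misses the new initial run, unless that end lies on $\sigma$, in which case this is its preceding run. If $\sigma'$ ends at a point $y'$ of a wall, then $\St(y')$ is close to the lines $y^*+\R q$ above. So it misses $\Gamma$ and the initial run. It misses the short segments by \eqref{eq:drop2}, and the final run is its preceding run.
\end{proof}

\subsection{Termination and proofs of the theorems}

\begin{proposition}\label{prop:finite}
Repeated application of Proposition \ref{prop:extend} produces an embedded tree of probes after finitely many steps.
\end{proposition}

\begin{proof}
First follow one descending end of one probe. For a vertex $V$ put $w_V=\sum_{l\in V}\be_l$. After an extension at $V$ the direction is $-w_V+\nu\be$, where $\be$ is one of the dual basis vectors. If the next extension uses $V'$, its value $\nu'$ is the divisibility of
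$$\delta+\nu\be,\qquad\delta=w_{V'}-w_V.$$
If $\delta\wedge\be\ne0$, then $\nu'$ divides $\delta\wedge\be$. Otherwise $\delta$ is a bounded multiple of $\be$. In both cases $\nu'\le\nu+C$. So $\nu$ grows at most linearly with the number of extensions, and $\sum1/\nu$ would diverge over infinitely many of them. Within a stage $\rho$ does not decrease as the depth decreases. By \eqref{eq:drop2} the end therefore leaves each stage, and reaches $\partial\Delta$, in finitely many steps. In particular each probe has finitely many children.

By \eqref{eq:drop}, we can arrange that the children of a child attached at depth $t$ are attached either in a lower stage or at depths at most $t-\rho/(2C)$. So there is no infinite branch, and the tree is finite by K\"onig's lemma.

Along a descending end the nearest facet changes only at the breaks, where the reflection exchanges the two defining functions. Hence the functions $\ell_\pm$ of a child are those of its chord, as Definition \ref{def:tree} requires. For the root they are $\ell_0$ and $\ell_1$, in the frame of the segment which crosses $W_{01}$. All these pairs are basic.
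\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For generic $x$ with $0<d(x)<c_*$, consider the tree just constructed. Near $x$ we have $\ell_-=d$. The root has length twice the depth at which it crosses $W_{01}$, which is more than $2d(x)$. By Corollary \ref{cor:energy}(1), $e(L_{x'})\le d(x')$ for all $x'$ near $x$. Generic points have full measure, and \eqref{eq:lower} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $x\in C_i$ be generic, of depth $t<c_*$. Let $O$ be the set of generic points of depth $t$ whose fibers are Hamiltonian isotopic to $L_x$.

Propositions \ref{prop:extend} and \ref{prop:finite} apply equally when the root is a prolonged chord with a generic end and a basic pair of facets. By Corollary \ref{cor:energy}(2), $O$ is closed under such chords, and in particular under elementary moves.

In the construction of the tree for $x$, choose $u$ very long and $z^*$ very close to the vertex $V$. Then the segment crossing the wall descends to depth $t$ at a point of $C_j$ arbitrarily close to $V(t)$. By Corollary \ref{cor:energy}(2), a depth-preserving frame realized by a Hamiltonian isotopy carries a neighborhood of $x$ to a neighborhood of that point.

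Next, $O$ is dense in $C_j\cap\{d=t\}$ near $V(t)$. Indeed, use the coordinates $a_l$ of that chamber. The Euclidean algorithm makes $a_2$ as small as we wish. Multiples of $a_2$ then bring the other coordinates close to any prescribed small positive values. Finally we adjust $a_2$ by an element of the dense group $\Z a_1+\Z a_3$, ordering the moves as in Step 3.

Any other generic point of $C_i$ of depth $t$ has a neighborhood which is carried into this region in the same way. So $O$ is dense in the $i$-th facet of $\Delta_t$. Short chords across the walls give points of $O$ in the adjacent facets, and we repeat the argument there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
As long as $[\omega]-tc_1(X)$ is K\"ahler, $\Delta_t$ has the normal fan of $\Delta$, so $t$ is regular. This proves the first assertion. In case (1) this is so for all $t\ge0$. In case (2) it is so until $\Delta_t$ loses its interior.

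A blow-up adds a function $\sum_{l\in I}\ell_l-\eps$, where $I$ indexes a face of codimension at least $2$. For small $\eps$, the new inner parallel polyhedron is a small blow-up of $\Delta_t$ when $t<\eps/(|I|-1)$, and equals $\Delta_t$ afterwards. So $c_*$ and $\sup d$ are unchanged, which proves (3).
\end{proof}

\end{document}
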